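# Minkowski weights on torus orbit closures in flag varieties

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fulton and Sturmfels asked whether the Chow Betti numbers of a generic torus orbit closure in $G/P$ have a combinatorial or representation-theoretic meaning. For the general linear group we compare them with the number of permutations satisfying a condition on row bumping. The two numbers agree for all two-step flag varieties, and for every partial flag variety in a range of degrees, and the count then gives the Specht multiplicities as well. In general it is an upper bound, which can be strict. We also compute all the Chow Betti numbers for the symplectic and orthogonal Grassmannians.

## Introduction

The Chow cohomology group $A^p(X)$ of a projective toric variety $X$ is the group of Minkowski weights on the $p$-dimensional faces of its polytope [3]. It is free abelian, and its rank $\beta_p(X)$ is also the rank of $A_p(X)$. For a simple polytope these *Chow Betti numbers* form the $h$-vector. For other polytopes they need not be determined by the face lattice, and they are known in few cases.

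The closure of a generic orbit of the maximal torus in a flag variety $G/P$ is a toric variety [2], usually singular. Its polytope is the convex hull of a Weyl group orbit. Fulton and Sturmfels computed its Chow Betti numbers for several small Grassmannians, and asked what these numbers mean for a general $G/P$ [3, Example 2.5]. For complete flags the variety is nonsingular, and in type $A$ Stembridge [7] described its cohomology by objects called codes. For the ordinary Grassmannians, Wang and Yu [8] found a formula and a basis.

Let $X_D$ be the generic orbit closure in the variety of flags in $\mathbf C^n$ whose dimensions form a given nonempty set $D\subset\{1,\dots,n-1\}$. A *frame* is a collection of disjoint intervals of length at least two in $[n]=\{1,\dots,n\}$, called *blocks*. Its *dimension* is the sum of their lengths minus their number. A block *straddles* $k$ if it contains $k$ and $k+1$. A frame is *admissible* if each of its blocks straddles an element of $D$.

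Write a permutation, as a word, in the $n$ positions. Suppose that the letters in a block increase, that the next position lies in no block, and that its letter $z$ is smaller than some letter of the block. Then the block can *slide* one step to the right: $z$ replaces the smallest letter of the block exceeding it, and the bumped letter is left behind. For instance,
$$1\,[2\,5]\,3\,4\ \longrightarrow\ 1\,5\,[2\,3]\,4 .$$
A *code* is a frame together with a permutation whose descents all occur at right ends of blocks. A code is *admissible* if its frame, and every frame reached from it by slides, is admissible.

**Theorem A.** *The number $\beta_p(X_D)$ is at most the number of admissible codes of dimension $p$. Equality holds in each of the following cases:*

(a) *$D$ has at most two elements;*

(b) *any two elements of $D$ differ by more than $p$;*

(c) *$p\le 2$.*

*When equality holds, the multiplicity of the Specht module $S^\lambda$ in $A^p(X_D)_{\mathbf Q}$ is the number of admissible codes of dimension $p$ whose permutation has a prescribed insertion tableau of shape $\lambda$.*

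Now let $Y_{k,n}$ be the generic orbit closure in the Grassmannian of isotropic $k$-planes for $Sp_{2n}$, $SO_{2n+1}$ or $SO_{2n}$.

**Theorem B.** *For $1\le k,p\le n-1$, the number $\beta_p(Y_{k,n})$ equals*
$$
\begin{cases}
\displaystyle\sum_{j<\min(k,p)}2^j\binom nj & \text{if } p<n-k,\\[3mm]
\displaystyle\sum_{j<\min(k,p)}2^{n-j}\binom nj-\sum_{u=1}^k\binom nu\binom{n-u}{\min(k-u,\,p-1)} & \text{if } p=n-k,\\[3mm]
\displaystyle\binom np+\sum_{j<n-\max(k,p)}2^{n-j}\binom nj & \text{if } p>n-k .
\end{cases}
$$

The case $k=n$ is treated in Proposition 4.2. Thus the Chow Betti numbers are determined for every maximal parabolic subgroup of every classical group.

To prove Theorem A, we filter the Minkowski weights by the number of blocks (Section 1). In the Kazhdan–Lusztig basis, the leading part of each balancing relation has just two terms, related by a slide (Section 2). Solutions with two blocks are then lifted to Minkowski weights by an explicit formula (Section 3). The difference operators used for this also give Theorem B (Section 4).

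This is a partial answer to the question of Fulton and Sturmfels. The bound in Theorem A is not always attained (Example 3.6), and we do not know the correction term. We do not treat the exceptional groups, or isotropic flags with more than one step.

## 1. Weights on ordered partitions

Let $X$ be the toric variety of a lattice polytope. By [3, Theorem 2.1], $A^p(X)_{\mathbf Q}$ is the space of rational functions $c$ on the set of $p$-faces such that, for every $(p+1)$-face $G$,
$$\sum_{F\subset G}c(F)\,n_{F,G}=0. \tag{1.1}$$
Here $n_{F,G}$ is the primitive outer normal to the facet $F$ of $G$, in the dual of the lattice parallel to $G$. A change to a commensurable lattice only rescales the value on each face. All weights below have rational values.

The faces of the permutohedron are indexed by the ordered partitions $(B_1|\cdots|B_s)$ of $[n]$, the dimension being $n-s$. When the parts are written in order, those with at least two letters occupy the blocks of a frame. We call these parts blocks as well. We call the partition admissible if its frame is, and we call the sequence of sizes of its blocks its *shape*.

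**Proposition 1.1.** *The space $A^p(X_D)_{\mathbf Q}$ consists of the functions $c$ on ordered partitions of dimension $p$ which vanish on inadmissible partitions and satisfy the following condition. For every partition $(\cdots|B|\cdots)$ of dimension $p+1$ and every block $B$ of it,*
$$\sum_{S:\ u\in S\subsetneq B}c(\cdots|S|B\setminus S|\cdots)\quad\text{is independent of } u\in B. \tag{1.2}$$

*Proof.* Condition (1.2) is (1.1) for the permutohedron. The fan of the permutohedron refines the fan $\Delta$ of $X_D$. The face of the polytope of $X_D$ selected by a partition is a product over its parts. The factor of a block $B$ has dimension $|B|-1$ if $B$ straddles an element of $D$, and is a point otherwise. Hence the admissible partitions of dimension $p$ index the cones which subdivide the cones of codimension $p$ in $\Delta$.

Let $c$ be supported on these cones. At a wall interior to a cone of codimension $p$ in $\Delta$, the balancing condition says that the two adjacent values are equal. So $c$ must come from a function on the cones of $\Delta$. At a wall lying in a cone of codimension $p+1$ in $\Delta$, the condition is the balancing condition for that function. At all other walls it is vacuous. $\square$

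For $|B|=2$, condition (1.2) reads
$$c(\cdots|u|v|\cdots)=c(\cdots|v|u|\cdots). \tag{1.3}$$
For $|B|\ge3$, it says that
$$c(\cdots|u|B-u|\cdots)-c(\cdots|B-u|u|\cdots)+\sum_{\substack{S\ni u\\ 2\le|S|\le|B|-2}}c(\cdots|S|B\setminus S|\cdots) \tag{1.4}$$
is independent of $u\in B$. We refer to the terms of the last sum as *splitting terms*.

A *sliding weight* is a function which vanishes on inadmissible partitions, satisfies (1.3), and satisfies the condition on (1.4) with the splitting terms omitted. Let $\mathcal S^p$ be the space of sliding weights of dimension $p$. Each of its equations involves a single shape, so $\mathcal S^p$ is a direct sum over shapes. The group $S_n$ acts on both $A^p(X_D)_{\mathbf Q}$ and $\mathcal S^p$ by permuting letters.

**Lemma 1.2.** *The $S_n$-module $A^p(X_D)_{\mathbf Q}$ is isomorphic to a submodule of $\mathcal S^p$. If any two elements of $D$ differ by more than $p$, the two spaces coincide.*

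*Proof.* Filter the Minkowski weights by the largest number $l$ of blocks in their support. A splitting term has one block more than the first two terms of (1.4). So the restriction of a weight in the $l$-th step to the partitions with exactly $l$ blocks is a sliding weight, which we call its *leading part*. This embeds the associated graded module in $\mathcal S^p$, and the first assertion follows by complete reducibility.

A splitting term can be nonzero only if $B$ straddles two elements $k<k'$ of $D$. In that case $p+1\ge|B|-1\ge k'-k+1$, which proves the second assertion. $\square$

## 2. Sliding weights and codes

Let $R$ be the space of functions on permutations, regarded as words. It carries two commuting actions of $S_n$, one on letters and one on positions. Let $s_i$ interchange the positions $i$ and $i+1$.

We use the Kazhdan–Lusztig basis $\{C_w\}$ of $R$, indexed so that the increasing word gives the invariant vector. The facts that we need are these; see [6] and [1, Chapter 6].

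**(K1)** If $w$ has an ascent at $i$, then $s_iC_w=C_w$. Otherwise $s_iC_w=-C_w+\sum_x\mu(x,w)C_x$, summed over the words $x$ with an ascent at $i$.

**(K2)** Suppose that $x$ has an ascent at $i$ and a descent at $j$, while $w$ has a descent at $i$ and an ascent at $j$. Then $\mu(x,w)=1$ if $|i-j|=1$ and $x,w$ differ by an elementary Knuth transformation in the three positions concerned. Otherwise $\mu(x,w)=0$.

**(K3)** The Knuth classes can be ordered so that each initial union of classes spans a submodule for the action on positions. The successive quotient given by a class with insertion tableau of shape $\lambda$ is $S^\lambda$.

By (K1), the vectors fixed by a set of the $s_i$ are spanned by those $C_w$ for which $w$ has ascents at all these $i$.

The *gaps* of a frame are the maximal intervals of positions outside its blocks. A pair $(\Phi,w)$, consisting of a frame and a word, is a *state* if $w$ increases on every block and every gap of $\Phi$. Slides are the edges of a directed graph on the set of all pairs. A connected component of this graph is *closed* if all its vertices are states.

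**Lemma 2.1.** *Every code lies in a closed component. Every closed component contains exactly one code, and consists of the pairs reached from that code by slides.*

*Proof.* A state has an incoming edge exactly when some block is immediately preceded by a gap whose last letter exceeds the first letter of the block. So the codes are the states with no incoming edge. Since slides move blocks to the right, each closed component contains a code.

Start from a code $Z_0B_1Z_1\cdots B_lZ_l$, with blocks $B_j$ and possibly empty gaps $Z_j$. The letters offered to the $j$-th block are those of $Z_j$, followed by those bumped from the $(j+1)$-st block. We claim that the letters offered to each block form an increasing sequence, and that the letters bumped from it form an increasing sequence of letters of the original block.

The second claim follows from the first, because the insertion of increasing letters bumps entries successively further to the right [4, §1.1]. The first claim for $j$ follows from the second for $j+1$, because $Z_jB_{j+1}$ is increasing. So both hold, by descending induction. At any time each gap is a segment of an increasing sequence, and hence every pair reached is a state.

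Such a pair is determined by the numbers $\delta_j$ of slides made by the blocks. Suppose that the gap before the $j$-th block is nonempty. If $\delta_j=0$, this gap is a final segment of $Z_{j-1}$, and there is no incoming edge for that block. If $\delta_j>0$, the last letter of the gap is the one most recently bumped from the block. The preceding block has not used this letter, so the pair with $\delta_j$ lowered by one is also reached, and it is the source of the incoming edge. Thus the pairs reached form a whole component.

Finally, if some $\delta_j$ is positive, then the first such block has a nonempty gap before it, and so it has an incoming edge. The component therefore contains no other code. $\square$

**Theorem 2.2.** *The space $\mathcal S^p$ has a basis indexed by the admissible codes of dimension $p$. The multiplicity of $S^\lambda$ in $\mathcal S^p$ is the number of these codes whose word has a prescribed insertion tableau of shape $\lambda$.*

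*Proof.* A frame $\Phi$ cuts each word into an ordered partition, the letters in the gaps being singletons. So a function $c$ on partitions gives a vector $c_\Phi\in R$ for each frame, and we write
$$c_\Phi=\sum_w\gamma(\Phi,w)\,C_w .$$
The functions satisfying (1.3) correspond to the families in which $c_\Phi$ is fixed by the permutations of each block and each gap of $\Phi$. This means that $\gamma$ is supported on states.

Let $\Phi'$ arise from $\Phi$ by moving a block of size $b$ one step to the right, and let $K$ be the interval of $b+1$ positions which it sweeps out. Let $\sigma\in S_K$ take the first position of $K$ to the last. The remaining equations for a sliding weight are
$$\sigma c_{\Phi'}-c_\Phi\in R^{S_K}. \tag{2.1}$$

Let $w$ increase on the first $b$ positions of $K$, but not on all of $K$. Its restriction to $K$ has insertion shape $(b,1)$. So Knuth transformations inside $K$ produce $b$ words $w_1,\dots,w_b=w$, where $w_j$ has its only descent in $K$ at the $j$-th place. The pair $(\Phi',w_1)$ is the result of the slide from $(\Phi,w_b)$. Every word whose only descent in $K$ is at the first place arises exactly once as a $w_1$.

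Number the simple reflections of $S_K$ from $1$ to $b$. The space $R^{S_K}$ is spanned by the $C_x$ with $x$ increasing on $K$. Modulo this space, (K1) and (K2) give
$$s_jC_{w_j}\equiv-C_{w_j}+C_{w_{j-1}}+C_{w_{j+1}},\qquad s_iC_{w_j}=C_{w_j}\quad(i\ne j),$$
with $C_{w_0}=C_{w_{b+1}}=0$. These are the formulas for the action on the vectors $e_1+\dots+e_j$ in $\mathbf Q^{b+1}/\mathbf Q(1,\dots,1)$. Since $e_{b+1}=-(e_1+\dots+e_b)$ there, we get $\sigma C_{w_1}\equiv-C_{w_b}$. Hence (2.1) says precisely that
$$\gamma(\Phi,w)+\gamma(\Phi',w')=0\quad\text{for every slide }(\Phi,w)\to(\Phi',w').$$

A component supports a nonzero solution only if it is closed and all its frames are admissible. In that case it supports exactly one, up to a scalar: take $\gamma=\pm1$ according to the parity of the sum of the left ends of the blocks. Lemma 2.1 now gives the first assertion.

The equations involve only the action on positions, so they make sense with any $S_n$-module in place of $R$. Since $R=\bigoplus_\lambda S^\lambda\otimes S^\lambda$, the multiplicity of $S^\lambda$ in $\mathcal S^p$ is the dimension of the space of solutions with values in $S^\lambda$. By (K3), the argument above computes this dimension when it is confined to one Knuth class. $\square$

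Lemma 1.2 and Theorem 2.2 prove the inequality in Theorem A, case (b), and the statement about multiplicities.

**Example 2.3.** Let $D=\{k\}$ and $1\le p\le n-1$. An admissible code has one block $[a,a+p]$, so its word has an insertion shape $(n-i,i)$. For each insertion tableau of this shape there is one such word if $i\le a+p\le n-i$, and none otherwise. The block can slide $\min(i,p+1)$ times. Thus admissibility amounts to
$$\max(1,k-p+1)\le a\le\min(k,n-p)-i .$$
Set $m=\min(k,n-k,p,n-p)$. The multiplicity of $S^{(n-i,i)}$ is then $\max(m-i,0)$, and $\beta_p=\sum_{j<m}\binom nj$. This is the case treated in [8]. For $k=3$ and $n=6$ it gives the numbers $(1,1,7,22,7,1)$ found in [3]. $\square$

## 3. Lifting weights with two blocks

For a function $\varphi$ on the subsets of a finite set, and for disjoint subsets $I$ and $B$, define
$$\nabla\varphi(I,B)=\sum_{I\subset T\subset I\cup B}(-1)^{|T\setminus I|}\varphi(T).$$
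For $u\in B$ we have
$$\nabla\varphi(I,B)=\nabla\varphi(I,B-u)-\nabla\varphi(I\cup u,B-u). \tag{3.1}$$
Möbius inversion gives
$$\varphi(T)=\sum_{A\subset T}(-1)^{|A|}\,\nabla\varphi(\emptyset,A). \tag{3.2}$$

By (1.3), the value of a weight on a partition with one block $B$ depends only on $B$ and on the set $I$ of letters preceding it. The equations for a sliding weight $g(I,B)$ with one block of size $b$ say that, whenever $|B|=b+1$,
$$g(I\cup u,B-u)-g(I,B-u)\quad\text{is independent of }u\in B. \tag{3.3}$$

**Lemma 3.1.** *The operator $\nabla$ is a bijection from the functions vanishing on sets of size less than $b$ to the solutions of (3.3). Its inverse has the form*
$$\varphi(T)=\sum_{I\cup B\subset T}\alpha(T;I,B)\,g(I,B),$$
*with coefficients that do not depend on the ground set.*

*Proof.* By (3.1), $\nabla\varphi$ satisfies (3.3). Given $g$, define $\varphi(T)$ by induction on $|T|$, requiring that $\nabla\varphi(T\setminus B,B)=g(T\setminus B,B)$ when $B$ consists of the $b$ smallest elements of $T$. This determines $\varphi$ uniquely, by a formula of the stated kind.

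The difference $h=g-\nabla\varphi$ satisfies (3.3). Suppose that it vanishes whenever $|I\cup B|<|T|$. Then (3.3) shows that $h(T\setminus B,B)$ is unchanged when one element of $B$ is exchanged. So it is independent of $B$, and hence zero. $\square$

Passing to complements gives a second right inverse of $\nabla$. Its coefficients $\alpha'(T;I,B)$ are supported on the pairs with $I\supset T$, and they depend only on $B$ and on the complements of $T$ and $I$.

Now let $c$ be a sliding weight of shape $(b_1,b_2)$. Write its values as $c(I_1,B_1;I_2,B_2)$, where $I_j$ is the set of all letters preceding $B_j$. For a function $\varphi(T_1,T_2)$ of nested sets $T_1\subset T_2$, let $\nabla_j$ denote $\nabla$ in the $j$-th variable, taken with $|B_j|=b_j$.

**Lemma 3.2.** *There is a function $\varphi$ with $\nabla_1\nabla_2\varphi=c$ such that, for $j=1,2$, the function $\nabla_j\varphi$ vanishes whenever the block given by $(I_j,B_j)$ straddles no element of $D$.*

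*Proof.* Put
$$\varphi(T_1,T_2)=\sum\alpha(T_1;I_1,B_1)\,\alpha'(T_2;I_2,B_2)\,c(I_1,B_1;I_2,B_2),$$
summed over $I_1\cup B_1\subset T_1$ and $T_2\subset I_2$. With one block held fixed, $c$ satisfies (3.3) in the other. Therefore
$$\nabla_1\varphi(I_1,B_1;T_2)=\sum\alpha'(T_2;I_2,B_2)\,c(I_1,B_1;I_2,B_2),$$
and there is a similar formula for $\nabla_2\varphi$. Both assertions follow. $\square$

Fix $T_1\subset T_2$. Put $m=|T_2\setminus T_1|$, $\epsilon=(-1)^{m+b_1}$, and
$$\kappa(a)=-\epsilon\binom{m-1}{b_1-a-1}.$$
Here $\binom qj$ is the coefficient of $x^j$ in the power series $(1+x)^q$, also when $q=-1$. We define a function $e=e_{T_1,T_2}$ on the partitions of dimension $b_1+b_2-2$ as follows.

- On a partition of shape $(b_1,b_2)$ with $I_j\subset T_j\subset I_j\cup B_j$ for $j=1,2$, its value is $(-1)^{|T_1\setminus I_1|+|T_2\setminus I_2|}$.
- On a partition with one block, given by $(I,B)$, such that $I\subset T_1$ and $T_2\subset I\cup B$, its value is $\kappa(|T_1\setminus I|)$.
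- On all other partitions it is zero.

**Lemma 3.3.** *The function $e$ satisfies (1.2).*

*Proof.* Equation (1.3) is clear. By (3.1), the part of $e$ with two blocks satisfies (3.3) in each block. It remains to examine (1.4) at a partition $(I,B)$ with a single block of size $b_1+b_2$. All terms vanish unless $I\subset T_1$ and $T_2\subset I\cup B$. Assume this, and put $a=|T_1\setminus I|$.

The nonzero splitting terms are those with $|S|=b_1$ and $T_1\setminus I\subset S\subset T_2\setminus I$, and each equals $\epsilon$. So the value of (1.4) is
$$
\begin{cases}
\kappa(a-1)+\epsilon\binom m{b_1-a} & \text{if } u\in T_1,\\[1mm]
\epsilon\binom{m-1}{b_1-a-1} & \text{if } u\in T_2\setminus T_1,\\[1mm]
-\kappa(a) & \text{if } u\notin T_2 .
\end{cases}
$$
These three numbers are equal, by Pascal's identity. $\square$

**Theorem 3.4.** *Every sliding weight of a shape with at most two blocks is the leading part of an element of $A^p(X_D)_{\mathbf Q}$.*

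*Proof.* A sliding weight with at most one block is already a Minkowski weight. For a weight $c$ of shape $(b_1,b_2)$, take $\varphi$ from Lemma 3.2 and set
$$\tilde c=\sum_{T_1\subset T_2}\varphi(T_1,T_2)\,e_{T_1,T_2}.$$
This satisfies (1.2), and its part with two blocks is $c$. By Proposition 1.1, we must show that $\tilde c(I,B)=0$ when $B$ is a single block, of size $b_1+b_2-1$, which straddles no element of $D$.

Only sets between $I$ and $I\cup B$ contribute. We suppress $I$ and regard them as subsets of $B$. By Lemma 3.2, both $\nabla_1\varphi$ and $\nabla_2\varphi$ vanish in this range. Hence (3.1) and (3.2) give
$$\varphi(T_1,T_2)=\sum_{A\subset T_1,\ |A|<b_1}\psi_A(T_2),\qquad\text{where}\quad \psi_A(T_2)=\sum_{T\subset A}(-1)^{|A\setminus T|}\varphi(T,T_2).$$

Fix $A\subset T_2$, and put $t=|T_2\setminus A|$ and $r=b_1-1-|A|\ge 0$. The coefficient of $\psi_A(T_2)$ in $\tilde c(I,B)$ is
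$$(-1)^{b_1+1}\sum_{i=0}^t\binom ti(-1)^{t-i}\binom{t-i-1}{r-i}.$$
The sum is the coefficient of $x^r$ in $(x-(1+x))^t/(1+x)$, which is $(-1)^{t+r}$. Consequently
$$\tilde c(I,B)=\sum_{A\subset B,\ |A|<b_1}\ \sum_{A\subset T_2\subset B}(-1)^{|T_2|}\psi_A(T_2).$$
Since $|B\setminus A|\ge b_2$, equation (3.1) expresses each inner sum as a combination of values of $\nabla_2\varphi$. So it is zero. $\square$

If $|D|\le2$ or $p\le2$, an admissible partition has at most two blocks. This completes the proof of Theorem A.

**Example 3.5.** Let $D=\{1,n-1\}$ with $n\ge4$, so that the polytope is the convex hull of the roots. For $1\le p\le n-3$, no block of an admissible code can slide, and the word must be increasing. The codes differ only in how $p$ is divided between the two ends, so $\beta_p=p+1$. For $p=n-2$ there are $\sum_{s=2}^{n-2}\binom ns$ admissible codes with two blocks and $n+1$ with one. The total $2^n-n-1$ is the number of facets minus the dimension, as it must be. $\square$

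**Example 3.6.** *The bound in Theorem A is strict for $n=8$, $D=\{1,3,4,5,7\}$ and $p=4$.*

Every function on the partitions of shape $(2,2,2,2)$ is a sliding weight. Let $c$ be a Minkowski weight, and let $(i,j,k,l)$ be a permutation of $1,2,3,4$. The condition on (1.4) at $(i5|jk67|l8)$ shows that
$$c(i5|j|k67|l8)-c(i5|k67|j|l8)+c(i5|jk|67|l8)+c(i5|j6|k7|l8)+c(i5|j7|k6|l8)$$
is symmetric in $j$ and $k$. Since $2\notin D$, the condition for the block $ij5$ makes the first term symmetric in $i$ and $j$. Since $6\notin D$, the second term is likewise symmetric in $j$ and $l$. The third term is symmetric in $j$ and $k$. Antisymmetrizing, we find
$$\sum\operatorname{sgn}(ijkl)\,\bigl(c(i5|j6|k7|l8)+c(i5|j7|k6|l8)\bigr)=0 .$$
Hence some sliding weights are not leading parts. $\square$

## 4. Isotropic Grassmannians

For $1\le k\le n-1$, the polytope of $Y_{k,n}$ is
$$\{x\in[-1,1]^n:\ |x_1|+\dots+|x_n|\le k\},$$
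and we use the lattice $\mathbf Z^n$. Its faces of positive dimension are of two kinds.

A face of the *first kind* is given by disjoint sets $I,B$ with $|I|<k<|I\cup B|$, and signs $\varepsilon$ on $I\cup B$. On it $x_i=\varepsilon_i$ for $i\in I$, $x_i=0$ for $i\notin I\cup B$, and $\sum\varepsilon_ix_i=k$. It is a hypersimplex of dimension $|B|-1$.

A face of the *second kind* is given by a set $I$ with $|I|<k$, and signs $\varepsilon$ on $I$. It is defined by $x_i=\varepsilon_i$ for $i\in I$, and has dimension $n-|I|$.

We identify subsets with vectors of zeros and ones. We shall use Gottlieb's theorem on inclusion matrices [5] in the following form.

**(G)** The restriction map from multilinear polynomials of degree at most $e$ in $m$ variables to functions on $q$-element subsets has rank $\binom m{\min(e,\,q,\,m-q)}$.

*Proof of Theorem B.* Write $\varepsilon_U=\prod_{i\in U}\varepsilon_i$. Expand the values of a weight on the $p$-faces of the first and second kinds as
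$$\sum_{U\subset I\cup B}c_U(I,B)\,\varepsilon_U\qquad\text{and}\qquad\sum_{U\subset I}d_U(I)\,\varepsilon_U .$$
Extend $c_U$ and $d_U$ by zero wherever they are not yet defined.

The relations (1.1) at faces of the first kind say that every $c_U$ satisfies (3.3), with $b=p+1$. By Lemma 3.1, $c_U=\nabla\varphi_U$ for a unique $\varphi_U$ vanishing on sets of size at most $p$. The vanishing of $c_U(I,B)$ when $U\not\subset I\cup B$ or $|I\cup B|\le k$ is equivalent to
$$\varphi_U(T)=0\quad\text{unless } T\supset U\text{ and }|T|>\max(k,p). \tag{4.1}$$
The remaining condition on the support is
$$\nabla\varphi_U(I,B)=0\quad\text{for }|I|\ge k,\ |B|=p+1. \tag{4.2}$$

A $(p+1)$-face of the second kind has $|I|=n-p-1<k$, so it exists only when $p\ge n-k$. Put $B=[n]\setminus I$. The facet normals are the sign vectors on $B$ and, if $|I|<k-1$, the vectors $\pm e_r$ for $r\in B$. Taking the $r$-th coordinate of (1.1), we obtain
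$$d_U(I\cup r)+2^p\,c_U(I,B)=0\quad\text{whenever }U\cap B=\{r\}. \tag{4.3}$$
By (4.1), the value of $c_U$ occurring here is
$$c_U(I,B)=\sum_{T\supset I\cup r}(-1)^{|T|-|I|}\varphi_U(T), \tag{4.4}$$
which depends only on $U$ and the set $I\cup r$.

*The case $p>n-k$.* Condition (4.2) is vacuous. The number of pairs $(U,T)$ allowed by (4.1) is
$$\sum_{j<n-\max(k,p)}2^{n-j}\binom nj. \tag{4.5}$$
By (4.4), the equations (4.3) are consistent and determine $d_U$ for $U\ne\emptyset$. The $\binom np$ values of $d_\emptyset$ are free. This gives the third formula.

*The case $p=n-k$.* Condition (4.2) is again vacuous, but now all $d_U$ are zero. So (4.3) requires that (4.4) vanish for every nonempty $U$ and every $k$-set $I\cup r$ containing $U$. Let $u=|U|\le k$. As a function of the complement of $I\cup r$, which is a $p$-subset of $[n]\setminus U$, the sum (4.4) is the restriction of an arbitrary multilinear polynomial of degree less than $\min(k,p)$. By (G), the equations for $U$ have rank $\binom{n-u}{\min(k-u,\,p-1)}$. Subtracting these ranks from (4.5) gives the second formula.

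*The case $p<n-k$.* Only (4.1) and (4.2) remain. Apply (3.1) and (3.2) to complements. Condition (4.2) then says that, on the sets of size at least $k$, the function $\varphi_U$ agrees with a multilinear polynomial $f(y_1,\dots,y_n)$ of degree at most $p$. Such a polynomial is determined by its values on the sets whose complement has size at most $p$, so $f$ is unique.

For $r\in U$, the polynomial $f|_{y_r=0}$ must vanish on all subsets of $[n]-r$ whose complement has size at most $n-k-1$. As $n-k-1\ge p$, it is zero. Thus $f=f'\prod_{r\in U}y_r$, where $f'$ has degree at most $e=p-u$ in the other $m=n-u$ variables. The rest of (4.1) says that $f'$ vanishes on the sets of sizes $k-u,\dots,\max(k,p)-u$.

If $k\ge p$, this is a single size $q=k-u$, with $e\le q\le m-e$. By (G), the solutions form a space of dimension $\sum_{i<p-u}\binom mi$. If $k<p$, we use the values of $f'$ on the sets of size at most $e$ as coordinates, and the dimension is $\sum_{i<k-u}\binom mi$. Summing over $U$, we get
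$$\sum_u\binom nu\sum_{i<\min(k,p)-u}\binom{n-u}i=\sum_{j<\min(k,p)}2^j\binom nj. \qquad\square$$

**Example 4.1.** The polytope of $Y_{2,3}$ is the cuboctahedron, and its Chow Betti numbers are $(1,2,11,1)$. This agrees with Example 3.5 for $n=4$. The polytope of $Y_{2,4}$ is the $24$-cell, and its Chow Betti numbers are $(1,1,30,20,1)$. $\square$

For maximal isotropic subspaces and the groups $Sp_{2n}$ and $SO_{2n+1}$, the polytope is a cube, and $\beta_p=\binom np$. The spinor variety of $SO_{2n}$ remains.

**Proposition 4.2.** *For $n\ge4$, the generic orbit closure in the spinor variety of $SO_{2n}$ has $\beta_1=\beta_2=1$, and $\beta_p=2^{n-1}+\binom np$ for $3\le p\le n-1$.*

*Proof.* The polytope is the convex hull of the even vertices of $[-1,1]^n$. On the facets of a simplex, the solutions of (1.1) are proportional to the volumes. All faces of dimensions $2$ and $3$ are simplices, and any two $p$-faces are connected through $(p+1)$-faces. So $\beta_1=\beta_2=1$.

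For $p\ge3$, a $p$-face is either the convex hull of the even vertices of a $p$-face $Q$ of the cube, or the simplex spanned by $p+1$ neighbors of an odd vertex $v$. The relations at the simplices say that the weight of a face of the latter type depends only on $v$. Call it $c(v)$. Let $d(Q)$ be the weight of a face of the former type, rescaled by a suitable constant.

For a $(p+1)$-face of the cube with opposite facets $Q^+$ and $Q^-$, the corresponding coordinate of (1.1) is
$$d(Q^+)-d(Q^-)+\sum_{v\in Q^+}c(v)-\sum_{v\in Q^-}c(v)=0 ,$$
the sums being over odd vertices. Thus $d(Q)+\sum_{v\in Q}c(v)$ depends only on the direction of $Q$. These $\binom np$ numbers and the $2^{n-1}$ numbers $c(v)$ can be chosen freely. $\square$
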